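\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{{\bf The designed distance of long alternant codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alternant codes are the subfield subcodes of generalized Reed-Solomon codes. They include BCH and Goppa codes, and their algebraic decoders are governed by the designed distance. Primitive BCH codes have been known since 1967 to be asymptotically bad. It is natural to ask whether another choice of extension field, evaluation points and multipliers gives positive rate together with linear designed distance. In this paper we show that no choice does. A $q$-ary alternant code of length $n$ and designed distance $\delta n$ has dimension $O(n^{\log_q(q-(q-1)\delta)})$. At a fixed rate $R$, its designed distance is at most $(1+o(1))\frac{q}{q-1}\cdot\frac{n\ln(1/R)}{\log_qn}$. BCH codes attain the second bound, including its constant, for every $q$ and $R$. The proof uses Frobenius powers that resemble the linearized multipliers used by Jin, Luo and Xing to repair algebraic geometry codes, and it applies to subspace subcodes of all algebraic geometry codes. As a consequence, in fixed characteristic every Reed-Solomon code of rate bounded away from $1$ is list recoverable, without errors and from lists of constant size, with output size $\exp(n^{1-\Omega(1)})$. This has the same form as the lower bound of Guruswami and Rudra.
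\end{abstract}

\section{Introduction}
A classical way to obtain a code over a small field is to take a Reed-Solomon code over a large field and keep the codewords whose symbols lie in the small field. The resulting code inherits a distance guarantee and an efficient decoder. The price is a loss of dimension, which depends on the choices made and is hard to compute. BCH codes, Goppa codes \cite{Go70} and, in general, alternant codes \cite{He74,De75} arise in this way. We refer to \cite[Chapter 12]{MS} for their theory. This paper determines how small the loss can be.

\subsection{Definition}
Throughout, $q$ is a prime power and $K$ is a finite extension of $\F_q$. Let $\alpha_1,\dots,\alpha_n\in K$ be distinct, let $v_1,\dots,v_n\in K$ be nonzero and let $1\le d\le n$. The {\it generalized Reed-Solomon} (GRS for short) code
\[E=\{(v_1f(\alpha_1),\dots,v_nf(\alpha_n)):\; f\in K[x],\ \deg f\le n-d\}\]
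has minimum distance $d$. We study two kinds of subcodes.
\begin{itemize}
\item[(i)] The code $E\cap\F_q^n$ is a $q$-ary {\it alternant code} of {\it designed distance} $d$.
\item[(ii)] If $V_1,\dots,V_n$ are $\F_q$-subspaces of $K$, each of dimension at most $b$, then $E\cap(V_1\times\dots\times V_n)$ is a {\it subspace subcode of width $b$}. The same definition applies to any linear code $E\subseteq K^n$.
\end{itemize}
The dimension $k$ of such a subcode is always taken over $\F_q$. An alternant code has width $1$. For $0<\delta\le1$ we put
\begin{equation}\label{eq:eta}
\rho(\delta)=1-\frac{q-1}{q}\,\delta,\qquad \eta_q(\delta)=\log_q\frac1{\rho(\delta)}.
\end{equation}
Note that $1/q\le\rho(\delta)<1$ and $0<\eta_q(\delta)\le1$.

\subsection{Motivation}
Some long Goppa codes meet the Gilbert-Varshamov bound \cite[Chapter 12]{MS}. This is proved by counting, and it concerns the true minimum distance. The standard decoders, however, only reach the radius given by the designed distance. An alternant family with positive rate and linear {\it designed} distance would be asymptotically good for a purely algebraic reason, and the Berlekamp-Massey algorithm would correct a constant fraction of errors in it. This leads to the following problem.
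\begin{quote}
{\it Over a fixed field $\F_q$, are there alternant codes of positive rate and linear designed distance? If not, what is the largest designed distance at a given rate?}
\end{quote}

\subsection{Known results and parameter regime}
We fix $q$ and let $n$ grow. The field $K$ may be arbitrarily large.

For primitive BCH codes the answer is classical. Their dimension can be found by counting cyclotomic cosets \cite{Ma62}. Lin and Weldon \cite{LW67} showed that long binary primitive BCH codes are asymptotically bad. Berlekamp \cite{Be72} then proved that, at a fixed rate $R$, their designed distance is
\begin{equation}\label{eq:berl}
(2+o(1))\,\frac{n\ln(1/R)}{\log_2n}.
\end{equation}
Hattori, McEliece and Solomon \cite{HMS98} gave a dimension formula for subspace subcodes of cyclic Reed-Solomon codes when all the $V_i$ are equal. These arguments rely on the cyclic structure, in which the Frobenius map permutes the monomials.

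For general alternant codes the known estimates go in the other direction. One always has $k\ge n-[K:\F_q](d-1)$, and this has been improved for various families \cite{SKHN76,St90}. Such estimates guarantee a positive rate only for $d=O(n/\log n)$, but they do not exclude a much larger dimension. To our knowledge, the only upper bounds available for all alternant codes are those that hold for all codes. These allow a positive rate for every $d/n<1-1/q$.

\subsection{List recovery}
Subspace subcodes also control a basic question about Reed-Solomon codes. Given sets $S_1,\dots,S_n\subseteq K$ of size at most $\ell$, how many codewords of a code of rate $R$ lie in $S_1\times\dots\times S_n$? This is {\it list recovery without errors}. For $R<1/\ell$ the number is polynomial \cite{GS99}. Guruswami and Rudra \cite{GR06} used BCH codes to show that it becomes superpolynomial once $R$ passes this threshold, and their examples have $\exp(n^{c})$ codewords for a constant $c>0$. Better bounds are known for random evaluation points (see, e.g., \cite{GLSTW}). For arbitrary evaluation points in small characteristic, we know of no earlier subexponential upper bound beyond the threshold.

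\subsection{Our result}
We answer both parts of the problem in Subsection 1.2, and we give a subexponential bound for list recovery. The following statement collects Theorems \ref{thm:alt}, \ref{thm:rate} and \ref{thm:list}.
\begin{quote}
{\bf Main result:} {\it Let $C$ be any $q$-ary alternant code of length $n$, dimension $k$ and designed distance $d$.
\begin{itemize}
\item[{\rm (i)}] If $d\ge\delta n$, then $k\le 8q\,n^{\log_q(q-(q-1)\delta)}$.
\item[{\rm (ii)}] If $k\ge Rn$ for a fixed $R\in(0,1)$, then
\[d\le(1+o(1))\,\frac{q}{q-1}\cdot\frac{n\ln(1/R)}{\log_qn}.\]
For every $q$ and $R$, extended primitive BCH codes attain this bound.
\end{itemize}
In addition, fix a prime $p$, a rate $R<1$ and a list size $\ell$. Then there is $c>0$ such that every GRS code of rate at most $R$ in characteristic $p$ has at most $\exp(O(n^{1-c}))$ codewords in any product of $n$ sets of size $\ell$.}
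\end{quote}

\begin{rmk}
The exponent in (i) is exact when $\delta$ is one of $\frac1{q-1},\dots,\frac{q-2}{q-1}$. We do not determine the best exponent for other values of $\delta$, nor the best constant $c$ for list recovery. We also do not treat list recovery with a constant fraction of errors.
\end{rmk}

\subsection{Comparison with BCH and Goppa codes}
For $q=2$, the bound in (ii) is exactly \eqref{eq:berl}. Thus Berlekamp's formula describes the best binary alternant codes, and not only the BCH codes.

A binary Goppa code of length $n=2^m$ with a squarefree Goppa polynomial of degree $t$ is an alternant code of designed distance $2t+1$ and dimension at least $n-mt$. At rate $R$ this gives a designed distance of about $2(1-R)n/\log_2n$. By (ii), no alternant family improves on this asymptotically by more than the factor $\ln(1/R)/(1-R)$. For $R=0.8$ the factor is less than $1.12$.

\subsection{Our approach}
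Subspace subcodes arise in the repair scheme of Jin, Luo and Xing \cite{JLX}. It extends the scheme of Guruswami and Wootters \cite{GW17} to algebraic geometry (AG for short) codes; subspace polynomials were used for Reed-Solomon codes by Dau and Milenkovic \cite{DM17}. In \cite{JLX}, one takes a function $z$ with few poles and a linearized polynomial $L$, and multiplies a dual codeword by $L(\zeta z)/z$. The degree of $L$ is tuned so that the extra poles fit into the room left in the Riemann-Roch space. As $\zeta$ varies, the products form a space of dual codewords with coordinates in small subspaces. In other words, spare pole order is spent to construct a subspace subcode.

We also spend spare pole order, but in order to show that a subspace subcode cannot be large. Consider an alternant code $E\cap\F_q^n$. It lies in every Frobenius conjugate $E^{(j)}$ of $E$, so it suffices to bound the dimension of $E^{(0)}\cap\dots\cap E^{(m-1)}$. Take the linearized multiplier $y=x^{q^{m-1}}$. On the $j$th conjugate, $y$ acts as a function of pole order $q^{m-1-j}$. Hence one multiplier is expensive for one conjugate and $q$ times cheaper for the next.

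We multiply the intersection by polynomials in $y$ until the first conjugate has no room left. This enlarges the dimension by a constant factor. We then discard the first conjugate. The next one has used only a fraction $1/q$ of its room, so the step can be repeated. After about $\log_qn$ steps the space still lies in $K^n$, and therefore it was small at the start.

Several ingredients have a history. Multiplication by high Frobenius powers is familiar from the Stepanov-Bombieri method \cite{Bo73}. Lemma \ref{lem:grow} is an elementary statement of the type studied in linear analogues of additive combinatorics \cite{HLX02}. Describing a subcode through its conjugates goes back to \cite{De75,HMS98}. The new step is the iteration over conjugates, which needs no cyclic structure.

\subsection{Organization}
Section \ref{sec:2} recalls the required facts on finite fields, function fields and AG codes. Section \ref{sec:3} proves the general bound for subspace subcodes of AG codes and applies it to the Garcia-Stichtenoth tower. Section \ref{sec:4} treats Reed-Solomon and Hermitian codes and contains the proof of the main result.

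\section{Preliminaries}\label{sec:2}
\subsection{Background on finite fields}
We write $*$ for the coordinatewise product in $K^n$. Powers of vectors are also taken coordinatewise. For $\bc\in K^n$ and $j\ge0$, put $\bc^{(j)}=\bc^{q^j}$. The map $\bc\mapsto\bc^{(j)}$ is a semilinear bijection of $K^n$ that respects $*$. Hence the {\it conjugate} $E^{(j)}$ of a $K$-subspace $E$ is a $K$-subspace of the same dimension.

We use two standard facts.
\begin{itemize}
\item[(a)] If $w_1,\dots,w_s\in K$ are linearly independent over $\F_q$, then the Moore matrix $(w_i^{q^j})$, $1\le i\le s$, $0\le j<s$, is invertible \cite[Lemma 3.51]{LN}.
\item[(b)] If a $K$-subspace $E\subseteq K^n$ satisfies $E^{(1)}=E$, then it has a basis in $\F_q^n$. Indeed, its reduced row echelon basis is unique and is therefore fixed by the Frobenius map.
\end{itemize}

\subsection{Background on algebraic function fields}
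Let $F/K$ be a function field of one variable with full constant field $K$. We denote the valuation at a place $P$ by $\nu_P$. For a divisor $H$, the Riemann-Roch space $\mL(H)$ consists of $0$ and the functions $f$ with $(f)+H\ge0$. It has finite dimension over $K$, and it is zero when $\deg H<0$. The {\it degree} of a nonconstant function $x$ is the degree of its pole divisor $(x)_\infty$, which equals $[F:K(x)]$. See \cite{St93} for details.

\subsection{Algebraic geometry codes}
Let $\mP=\{P_1,\dots,P_n\}$ be a set of rational places of $F$, and write $\ev(f)=(f(P_1),\dots,f(P_n))$. For a divisor $G$ whose support avoids $\mP$, put
\[C_L(G,\mP)=\{\ev(f):\; f\in\mL(G)\}.\]
If $\deg G<n$, then $\ev$ is injective on $\mL(G)$, and the code has designed distance $n-\deg G$.

Take $F=K(x)$ and $G=(n-d)(x)_\infty$. Then $C_L(G,\mP)$ is a GRS code with all multipliers equal to $1$. General multipliers $v_i$ can be absorbed by replacing $V_i$ with $v_i^{-1}V_i$. Thus every subspace subcode of a GRS code is isomorphic to a subspace subcode of $C_L(G,\mP)$ of the same width.

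\subsection{Conjugates of a subspace subcode}\label{subsec:conj}
Let $V_1,\dots,V_n$ be $\F_q$-subspaces of $K$ of dimensions $b_1,\dots,b_n\le b$. Fix a basis $w_{i,1},\dots,w_{i,b_i}$ of each $V_i$, and put
\[\mV=K^{b_1}\times\dots\times K^{b_n}.\]
For $j\ge0$, define the $K$-linear map $\varphi_j:\mV\to K^n$ by
\[\varphi_j(z)=\left(\sum_{s=1}^{b_i}z_{i,s}\,w_{i,s}^{q^j}\right)_{1\le i\le n}.\]
For $\by\in K^n$, let $\by*z$ be obtained from $z$ by multiplying its $i$th block by $y_i$, for each $i$. Then
\begin{equation}\label{eq:commute}
\varphi_j(\by*z)=\by*\varphi_j(z).
\end{equation}

\begin{prop}\label{prop:conj}
{\rm (i)} For every $a\ge0$, the kernels of $\varphi_a,\dots,\varphi_{a+b-1}$ have zero intersection.

{\rm (ii)} Let $E\subseteq K^n$ be a linear code, and let $E\cap(V_1\times\dots\times V_n)$ have dimension $k$ over $\F_q$. Then $\mV$ has a $K$-subspace $Z$ of dimension $k$ with $\varphi_j(Z)\subseteq E^{(j)}$ for all $j\ge0$.
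\end{prop}
\begin{proof}
For each $i$, the elements $w_{i,s}^{q^a}$ are linearly independent over $\F_q$. So (i) follows from fact (a), applied to each block.

For (ii), write a word $\bc$ of the subcode as $c_i=\sum_s\hat c_{i,s}w_{i,s}$ with $\hat c_{i,s}\in\F_q$. Then $\hat c\in\mV$ satisfies $\varphi_j(\hat c)=\bc^{(j)}\in E^{(j)}$. Let $Z$ be the $K$-span of all these vectors $\hat c$. Vectors over $\F_q$ that are independent over $\F_q$ remain independent over $K$, so $\dim_KZ=k$.
\end{proof}

\section{Subspace subcodes of AG codes}\label{sec:3}
In this section, dimensions of $K$-spaces are taken over $K$. We first show that multiplication by the powers of one function enlarges every subspace of a Riemann-Roch space.

\begin{lem}\label{lem:grow}
Let $H$ be a divisor with $\deg H\ge0$, and let $y\in F\setminus K$ have pole divisor $B$. Put $h=\lfloor\deg H/\deg B\rfloor+1$. For a $K$-subspace $W\subseteq\mL(H)$ and an integer $u\ge0$, let
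\[W^+=W+yW+\dots+y^uW.\]
Then $W^+\subseteq\mL(H+uB)$ and $\dim W^+\ge(1+u/h)\dim W$.
\end{lem}
\begin{proof}
For an integer $a$, put $\Lambda_a=\mL(H+aB)$. These spaces increase with $a$, and $\Lambda_a=0$ for $a\le-h$. Since $y^e\Lambda_a\subseteq\Lambda_{a+e}$ for $e\ge0$, we have $W^+\subseteq\Lambda_u$. Define
\[\omega_a=\dim\frac{W\cap\Lambda_a}{W\cap\Lambda_{a-1}},\qquad \omega_a^+=\dim\frac{W^+\cap\Lambda_a}{W^+\cap\Lambda_{a-1}}.\]
Then $\dim W=\sum_a\omega_a$ and $\dim W^+=\sum_a\omega_a^+$. Moreover, $\omega_a=0$ unless $-h<a\le0$.

Suppose that $f\in\Lambda_a$ and $y^ef\in\Lambda_{a+e-1}$. At a place $P$ in the support of $B$, the coefficient of $B$ is $-\nu_P(y)$. Hence the second assumption shows that $f$ satisfies the condition that defines $\Lambda_{a-1}$ at $P$. At all other places, $\Lambda_a$ and $\Lambda_{a-1}$ impose the same condition. So $f\in\Lambda_{a-1}$. Multiplication by $y^e$ is therefore injective on the quotients above, which gives
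\[\omega^+_{a+e}\ge\omega_a\qquad\mbox{for all $a$ and all $0\le e\le u$}.\]

Choose $a_0$ for which $\omega_{a_0}$ is largest, so that $\omega_{a_0}\ge(\dim W)/h$. We bound $\omega_a^+$ from below by $\omega_a$ when $a\le a_0$, by $\omega_{a_0}$ when $a_0<a\le a_0+u$, and by $\omega_{a-u}$ when $a>a_0+u$. Summing over $a$ gives $\dim W^+\ge\dim W+u\,\omega_{a_0}$.
\end{proof}

We now set up the iteration. Let $G$ be a divisor whose support avoids $\mP$, with $0\le\deg G<n$. Put
\[d=n-\deg G,\qquad \rho=\rho(d/n).\]
By \eqref{eq:eta},
\begin{equation}\label{eq:rho}
\rho n=\deg G+\frac dq,\qquad (1-\rho)n=d-\frac dq.
\end{equation}
Let $x\in F\setminus K$ have no pole in $\mP$. Write $D=(x)_\infty$, $\gamma=\deg D$ and $\bx=\ev(x)$.

Fix integers $b,N\ge1$ and put $m=Nb$. For $-1\le j<m$, define
\[e_j=q^{m-1-j},\qquad \gamma_j=e_j\gamma,\qquad U_j=\left\lceil\frac d{\gamma_j}\right\rceil-1.\]
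The integers $U_j$ are nonnegative and nondecreasing in $j$, and
\begin{equation}\label{eq:U}
\frac d{\gamma_j}-1\le U_j<\frac d{\gamma_j}.
\end{equation}
Our multiplier is $\by=\bx^{q^{m-1}}$. Its essential property is that
\begin{equation}\label{eq:y}
\by=\ev(x^{e_j})^{(j)}\qquad\mbox{for every $0\le j<m$}.
\end{equation}
For $0\le j<m$ and $U\ge0$, put
\[A(j,U)=C_L(G+Ue_jD,\mP)^{(j)}.\]
These codes increase with $U$, and \eqref{eq:y} gives
\begin{equation}\label{eq:shift}
\by^a*A(j,U)\subseteq A(j,U+a)\qquad\mbox{for all $a\ge0$}.
\end{equation}
Finally, let $\mV$ and $\varphi_j$ be as in Subsection \ref{subsec:conj}. For $0\le t\le N$, put
\[Z_t=\{z\in\mV:\;\varphi_j(z)\in A(j,U_{tb-1})\ \mbox{ for all }\ tb\le j<m\}.\]
In passing from $Z_t$ to $Z_{t+1}$, we drop $b$ conjugates and relax the conditions on the others. The next lemma shows that this always increases the dimension by a definite factor.

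\begin{lem}\label{lem:step}
For $0\le t<N$, we have $\dim Z_t\le\left(\rho+\gamma_{tb}/n\right)\dim Z_{t+1}$.
\end{lem}
\begin{proof}
Put $U=U_{tb-1}$ and $I=\{tb,\dots,(t+1)b-1\}$. For $tb\le j\le(t+1)b$, let
\[Y_j=\{z\in Z_t:\;\varphi_i(z)=0\ \mbox{ for all }\ tb\le i<j\}.\]
Then $Y_{tb}=Z_t$, and $Y_{(t+1)b}=0$ by Proposition \ref{prop:conj}(i). As $Y_{j+1}$ is the kernel of $\varphi_j$ on $Y_j$, we get
\begin{equation}\label{eq:old}
\dim Z_t=\sum_{j\in I}\dim\varphi_j(Y_j).
\end{equation}

For $j\in I$, put $u_j=U_j-U\ge0$ and
\[Y_j^+=\sum_{a=0}^{u_j}\by^a*Y_j.\]
Let $(t+1)b\le i<m$. By \eqref{eq:commute} and \eqref{eq:shift},
\[\varphi_i(Y_j^+)\subseteq A(i,U_j)\subseteq A(i,U_{(t+1)b-1}).\]
Hence $Y_j^+\subseteq Z_{t+1}$. Moreover, \eqref{eq:commute} shows that $\varphi_j$ vanishes on $Y_{j'}^+$ whenever $j,j'\in I$ and $j'>j$. So $\varphi_j$ maps $\sum_{j'\ge j}Y_{j'}^+$ onto $\varphi_j(Y_j^+)$, with kernel containing $\sum_{j'>j}Y_{j'}^+$. It follows that
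\begin{equation}\label{eq:new}
\dim Z_{t+1}\ge\dim\sum_{j\in I}Y_j^+\ge\sum_{j\in I}\dim\varphi_j(Y_j^+).
\end{equation}

It remains to compare \eqref{eq:old} and \eqref{eq:new} term by term. Fix $j\in I$ and put $H=G+Ue_jD$. Since $\varphi_j(Y_j)\subseteq A(j,U)$, there is a $K$-subspace $W\subseteq\mL(H)$ with $\varphi_j(Y_j)=\ev(W)^{(j)}$. Form $W^+$ as in Lemma \ref{lem:grow}, with $y=x^{e_j}$ and $u=u_j$. By \eqref{eq:commute} and \eqref{eq:y},
\[\varphi_j(Y_j^+)=\ev(W^+)^{(j)}.\]
The space $W^+$ contains $W$ and lies in $\mL(G+U_je_jD)$. By \eqref{eq:U}, the degree of this divisor is $\deg G+U_j\gamma_j<n$. Thus $\ev$ is injective on $W^+$, and Lemma \ref{lem:grow} gives
\[\dim\varphi_j(Y_j^+)\ge\left(1+\frac{u_j}h\right)\dim\varphi_j(Y_j),\qquad h=\left\lfloor\frac{\deg G}{\gamma_j}\right\rfloor+U+1.\]
We have $U\le U_{j-1}<d/\gamma_{j-1}=d/(q\gamma_j)$. Together with \eqref{eq:rho} and \eqref{eq:U}, this yields
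\[h\le h_0:=\frac{\rho n}{\gamma_j}+1,\qquad u_j\ge\frac{(1-\rho)n}{\gamma_j}-1=\frac n{\gamma_j}-h_0.\]
Since $u_j\ge0$, we obtain
\[1+\frac{u_j}h\ge1+\frac{u_j}{h_0}\ge\frac n{\gamma_jh_0}=\left(\rho+\frac{\gamma_j}n\right)^{-1}\ge\left(\rho+\frac{\gamma_{tb}}n\right)^{-1}.\]
Summing over $j\in I$ proves the lemma.
\end{proof}

Iterating Lemma \ref{lem:step} gives our general bound. It depends on the function field only through the degree $\gamma$ of one function.

\begin{theorem}\label{thm:main}
Let $C_L(G,\mP)$ be an AG code of length $n$ over a finite extension of $\F_q$, with designed distance $d=n-\deg G\in[1,n]$. Assume that its function field contains a nonconstant function of degree $\gamma$ with no pole in $\mP$. Let $k$ be the dimension of a subspace subcode of width $b\ge1$, and put $\rho=\rho(d/n)$. Then, for every integer $N\ge0$,
\begin{equation}\label{eq:main}
k\le bn\prod_{i=1}^N\left(\rho+\frac{\gamma q^{ib-1}}n\right)\le bn\,\rho^N\exp\left(\frac{2\gamma q^{Nb}}n\right).
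\end{equation}
In particular, if $d\ge\delta n$ with $\delta>0$, then
\begin{equation}\label{eq:simple}
k\le8q\,bn\left(\frac\gamma n\right)^{\eta_q(\delta)/b}.
\end{equation}
\end{theorem}
\begin{proof}
For $N=0$, the bound \eqref{eq:main} follows from $k\le bn$. Let $N\ge1$. We have $C_L(G,\mP)^{(j)}=A(j,0)\subseteq A(j,U_{-1})$, so Proposition \ref{prop:conj}(ii) gives $k\le\dim Z_0$. On the other hand, $Z_N=\mV$ has dimension at most $bn$. Since $\gamma_{tb}=\gamma q^{(N-t)b-1}$, Lemma \ref{lem:step} gives the first inequality in \eqref{eq:main}.

As $\rho\ge1/q$, the $i$th factor of the product is at most $\rho\exp(\gamma q^{ib}/n)$. The second inequality follows from $\sum_{i=1}^Nq^{ib}\le2q^{Nb}$.

The bound \eqref{eq:simple} is trivial when $\gamma>n$. Otherwise take $N=\lfloor\frac1b\log_q(n/\gamma)\rfloor$. The exponential in \eqref{eq:main} is then at most $\exp(2)<8$, and
\[\rho^N\le\rho(\delta)^N\le\rho(\delta)^{-1}\left(\frac\gamma n\right)^{\eta_q(\delta)/b}\le q\left(\frac\gamma n\right)^{\eta_q(\delta)/b}.\qedhere\]
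\end{proof}

We apply Theorem \ref{thm:main} to the Garcia-Stichtenoth tower \cite{GS96} over $K=\F_{r^2}$. Its $e$th field has degree $r^{e-1}$ over the rational function field $K(x_1)$. There are $r^2-r$ finite rational places of $K(x_1)$ that split completely, and the usual evaluation set $\mP$ consists of the $n=(r^2-r)r^{e-1}$ places above them. Taking $x=x_1$ gives $\gamma/n=1/(r^2-r)$.

\begin{cor}\label{cor:gs}
Let $\F_q\subseteq\F_{r^2}$. Consider a code $C_L(G,\mP)$ on the Garcia-Stichtenoth tower over $\F_{r^2}$, with designed distance at least $\delta n$. Its subfield subcode over $\F_q$ has rate at most $8q\,(r^2-r)^{-\eta_q(\delta)}$.
\end{cor}

Thus, for fixed $q$ and $\delta$, these subfield subcodes can keep a positive rate only if $r$ stays bounded.

\section{Subcodes of Reed-Solomon codes and Hermitian codes}\label{sec:4}
Theorem \ref{thm:main} is strongest when the function field has a function of small degree. For Reed-Solomon codes we can take $\gamma=1$.

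\subsection{Alternant codes}
\begin{theorem}\label{thm:alt}
A $q$-ary alternant code of length $n$ and designed distance at least $\delta n$ has dimension at most $8q\,n^{\log_q(q-(q-1)\delta)}$. In particular, no family of alternant codes over a fixed field has both positive rate and linear designed distance.
\end{theorem}
\begin{proof}
Apply \eqref{eq:simple} with $b=\gamma=1$, and note that $1-\eta_q(\delta)=\log_q(q-(q-1)\delta)<1$.
\end{proof}

To see how sharp this is, let $n=q^m$. Let $\mathrm{BCH}(m,d)$ be the alternant code of designed distance $d$ whose evaluation points are all elements of $K=\F_n$ and whose multipliers are all $1$. This is an extended primitive BCH code. The following estimates are classical in substance \cite{Ma62,Be72,GR06}. We include a proof to cover every $q$.

\begin{prop}\label{prop:bch}
Let $n=q^m$.
\begin{itemize}
\item[{\rm (i)}] If $0\le a\le q-1$ and $d=n-a\frac{n-1}{q-1}$, then $\mathrm{BCH}(m,d)$ has dimension at least $(a+1)^m$.
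\item[{\rm (ii)}] If $0<\delta<1-1/q$ is fixed, then $\mathrm{BCH}(m,\lceil\delta n\rceil)$ has dimension $n^{\Omega(1)}$.
\item[{\rm (iii)}] If $c>0$ is fixed and $d=\lfloor\frac{cq}{q-1}\cdot\frac nm\rfloor$, then $\mathrm{BCH}(m,d)$ has rate at least $\exp(-c)-o(1)$.
\end{itemize}
\end{prop}
\begin{proof}
Write each exponent in $[0,n-1]$ with $m$ digits in base $q$. The corresponding monomials are linearly independent as functions on $\F_n$, and raising one of them to the $q$th power shifts the digits cyclically. Let $\mE\subseteq[0,n-d]$ be a set of exponents that is closed under cyclic shifts. By fact (b), $\mathrm{BCH}(m,d)$ has dimension at least $|\mE|$.

For (i), let $\mE$ consist of the exponents whose digits are all at most $a$.

For (ii), choose an integer $s\ge1$ with $\frac1{q(1-q^{-s})}<1-\delta$. Let $\mE$ consist of the exponents with digits in $\{0,1\}$ in which any two ones are at cyclic distance at least $s$. Each of them is less than $(1-\delta)n$, and $|\mE|\ge2^{\lfloor m/s\rfloor}$.

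For (iii), let $m$ be large, and put $s=\lceil2\log_qm\rceil$ and $a=\lceil dq^s/n\rceil$. Read the digits cyclically, starting from the most significant one. Call a position {\it bad} if the $s$ digits starting there form an integer that is at least $q^s-a$. Let $\mE$ be the set of exponents with no bad position. It is closed under cyclic shifts, and its elements are less than $(q^s-a)q^{m-s}\le n-d$.

If a bad position is preceded by the digit $q-1$, then the preceding position is bad as well. Hence an exponent other than $n-1$ lies outside $\mE$ only if, for some $j$, the following event $B_j$ occurs: position $j$ is bad and the preceding digit is not $q-1$. For a uniformly random exponent, $B_j$ has probability
\[\pi=\frac{q-1}q\cdot\frac a{q^s}=\frac{c+o(1)}m.\]
It depends on $s+1$ consecutive digits, so it is mutually independent of all but at most $2s$ of the other events.

The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} states that, if $0\le\xi<1$ and $\pi\le\xi(1-\xi)^{2s}$, then none of the $m$ events occurs with probability at least $(1-\xi)^m$. Since $s\pi=O((\log m)/m)$, the choice $\xi=(1+m^{-1/2})\pi$ is admissible for large $m$. Therefore $|\mE|\ge n(1-\xi)^m-1=(\exp(-c)-o(1))n$.
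\end{proof}

Let $\delta=1-\frac a{q-1}$ with $1\le a\le q-2$. The code in (i) has designed distance at least $\delta n$ and dimension at least $n^{\log_q(a+1)}$. As $q-(q-1)\delta=a+1$, Theorem \ref{thm:alt} is tight up to a constant factor for these values of $\delta$. At constant rate we get the exact asymptotics.

\begin{theorem}\label{thm:rate}
Fix $q$ and $R\in(0,1)$. Let $d_q(n,R)$ be the largest designed distance of a $q$-ary alternant code of length $n$ and dimension at least $Rn$. Then, as $n\to\infty$,
\[d_q(n,R)\le(1+o(1))\,\frac q{q-1}\cdot\frac{n\ln(1/R)}{\log_qn},\]
and equality holds when $n$ runs through the powers of $q$.
\end{theorem}
\begin{proof}
Apply \eqref{eq:main} with $b=\gamma=1$ and $N=\lfloor\log_q(n/\ln n)\rfloor$. This gives
\[R\le\rho^N\exp\left(\frac2{\ln n}\right)\le\exp\left(-\frac{(q-1)dN}{qn}+\frac2{\ln n}\right).\]
Since $N=(1-o(1))\log_qn$, the upper bound follows by taking logarithms. For the lower bound, apply Proposition \ref{prop:bch}(iii) with any $c<\ln(1/R)$, and let $c$ tend to $\ln(1/R)$.
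\end{proof}

\subsection{List recovery and repair of Reed-Solomon codes}
In characteristic $p$, every small set lies in a small affine space over $\F_p$. So Theorem \ref{thm:main} also applies to lists that have no structure.

\begin{theorem}\label{thm:list}
Let $E$ be a GRS code of length $n$ and rate at most $R<1$ over a finite field $K$ of characteristic $p$. Let $S_1,\dots,S_n\subseteq K$ have size at most $\ell$, where $\ell\ge2$. Then $E\cap(S_1\times\dots\times S_n)$ has at most $p^T$ elements, where
\[T=8p(\ell-1)\,n^{1-\eta/(\ell-1)},\qquad \eta=\log_p\frac p{1+(p-1)R}>0.\]
They can be listed in time $p^T\cdot\mathrm{poly}(n,\ell,\log|K|)$.
\end{theorem}
\begin{proof}
We may assume that each $S_i$ contains an element $s_i$. Let $V_i$ be the $\F_p$-span of $S_i-s_i$, which has dimension at most $\ell-1$. The codewords $\bc$ with $c_i\in s_i+V_i$ for all $i$ are the solutions of a linear system over $\F_p$. If there are any, they form a coset of $E\cap(V_1\times\dots\times V_n)$.

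The code $E$ has distance at least $(1-R)n$, and $\eta_p(1-R)=\eta$. By \eqref{eq:simple} with $q=p$, $b=\ell-1$ and $\gamma=1$, the coset has dimension at most $T$. We solve the system and test each solution.
\end{proof}

\begin{rmk}
Let $\ell$ be a power of $p$ and let $1/\ell<R<1$. Take $q=\ell$ and $1-R<\delta<1-1/\ell$ in Proposition \ref{prop:bch}(ii). This gives Reed-Solomon codes of rate at most $R$ with $\exp(n^{\Omega(1)})$ codewords in $\F_\ell^n$, as in \cite{GR06}. So in this range the worst-case output size lies between $\exp(n^{c_1})$ and $\exp(n^{c_2})$, for constants $0<c_1\le c_2<1$ and for infinitely many $n$.
\end{rmk}

The same bound limits repair schemes. In \cite{GW17,JLX}, the queries are chosen after the set of helpers is known. Repair with faulty helpers is studied in \cite{KKLK}. We show that, at constant rate, fixed linear queries of constant size cannot tolerate a constant fraction of silent helpers.

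\begin{cor}\label{cor:repair}
Consider a GRS code over $K$ of length $n+1$ and of dimension between $\delta n$ and $n$, where $\delta>0$. To repair the symbol $c_0$, each of the other $n$ nodes is asked for $b$ fixed $\F_q$-linear functions of its symbol. If the answers determine $c_0$ whenever at most $e$ nodes do not answer, then $e<8qb\,n^{1-\eta_q(\delta)/b}$.
\end{cor}
\begin{proof}
Let $\Tr$ be the trace from $K$ to $\F_q$. The answer of node $i$ is equivalent to the values $\Tr(vc_i)$, with $v$ in a subspace $V_i$ of dimension at most $b$. Let $E$ be the dual code punctured at position $0$. It is a GRS code of length $n$ and distance at least $\delta n$. Let $k$ be the dimension of $C=E\cap(V_1\times\dots\times V_n)$. There is a set $S$ of at most $k$ positions on which no nonzero word of $C$ vanishes identically.

Suppose that $e\ge k$. Then the answers from outside $S$ determine $c_0$. By linearity, $\Tr(c_0)=\sum_{i\ge1}\Tr(u_ic_i)$ for all codewords, with fixed $u_i\in V_i$ and $u_i=0$ for $i\in S$. The code is $K$-linear, so this implies $c_0=\sum_{i\ge1}u_ic_i$. Hence $(u_1,\dots,u_n)$ is a nonzero word of $C$ that vanishes on $S$, a contradiction. Thus $e<k$, and \eqref{eq:simple} applies.
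\end{proof}

\subsection{Hermitian codes}
Let $K=\F_{r^2}$ contain $\F_q$. The Hermitian function field $K(x,y)$ is defined by $y^r+y=x^{r+1}$. Let $\mP$ be the set of its $n=r^3$ affine rational places. The function $x$ has degree $r=n^{1/3}$ and has no pole in $\mP$. Substituting $\gamma=n^{1/3}$ in \eqref{eq:simple} gives the following.

\begin{theorem}\label{thm:herm}
If a Hermitian code $C_L(G,\mP)$ has designed distance at least $\delta n$, then each of its subspace subcodes of width $b$ has dimension at most $8qb\,n^{1-2\eta_q(\delta)/(3b)}$.
\end{theorem}

We end with an example in which the largest dimension of an alternant code is determined within a factor of two.

\begin{ex}{\rm
Let $q=3$, $n=3^m$ and $d=(n+1)/2$. By Proposition \ref{prop:bch}(i) with $a=1$, the code $\mathrm{BCH}(m,d)$ has dimension at least $2^m$.

Now take any ternary alternant code of this length and designed distance. We have $\rho\le2/3$, so \eqref{eq:main} with $N=m$ gives
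\[k\le2^m\prod_{j\ge0}\left(1+\frac1{2\cdot3^j}\right)\le\frac32\exp\left(\frac14\right)2^m<2^{m+1}.\]
For $m=20$ the length is about $3.5\times10^9$, and the largest possible dimension lies between $2^{20}$ and $2^{21}$. In contrast, the Gilbert-Varshamov bound gives ternary linear codes with the same length and distance and with dimension above $10^8$.}
\end{ex}

\end{document}
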